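# Closing the norm gap: coercive space-time boundary integral equations for the wave equation on polygons and polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a causal space-time boundary integral formulation of sound-soft scattering for the wave equation that is continuous and coercive in the same explicit norm. It applies to every polygon in $\mathbb R^2$ and every Lipschitz polyhedron in $\mathbb R^3$. Consequently every Galerkin discretisation, on any space-time mesh, is stable and quasi-optimal. We also prove that on the disc and the ball no formulation of this type is continuous and coercive in any norm.

## 1. Introduction

### 1.1 The problem and previous results

Let $S$ be the retarded single layer potential on a boundary $\Gamma\subset\mathbb R^d$, and let $V$ be its trace. Sound-soft scattering leads to the equation $V\varphi=u^{\rm inc}$ on $\Sigma=\Gamma\times(0,T)$.

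Bamberger and Ha-Duong [2] proved that the form $\int e^{-2\sigma t}\langle\partial_tV\varphi,\psi\rangle\,dt$ is coercive in one norm and continuous in a stronger one. Because of this *norm gap*, Céa's lemma does not apply; see [12] for a survey. The best previous results on removing the gap are the following.

- Steinbach and Urzúa-Torres [18] obtained continuity and inf-sup conditions in abstractly defined trace spaces. These conditions do not pass to Galerkin subspaces.
- For $d=1$, coercivity without a gap is due to Aimi et al. [1]. Steinbach, Urzúa-Torres and Zank [19] gave a version with a modified Hilbert transform. The recent discrete stability results [9, 10] are also one-dimensional.
- On a flat screen $V$ is a Fourier multiplier, and coercivity can be read from its symbol. This was used by Ha-Duong [8] and, in the frequency domain, by Chandler-Wilde and Hewett [5]. I understand that Costabel and Zank have announced a coercive space-time formulation for flat objects.
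- Rellich and Morawetz multipliers give coercive boundary integral equations for the Helmholtz and Laplace equations [16, 6]. They also give a coercive *volume* formulation of the wave equation [3].

To my knowledge, no formulation that is linear in the retarded potentials was known to be continuous and coercive in the same norm for any obstacle with nonempty interior in dimension $d\ge2$.

### 1.2 Results

**Geometry.** For $d=2$, $\Gamma$ is a finite union of disjoint simple polygonal curves, closed or open. Its *faces* are its finitely many sides, and we put $\mathcal V=\emptyset$.

For $d=3$, $\Gamma=\partial\Omega$, where $\Omega$ is a bounded Lipschitz open set whose boundary consists of finitely many triangles meeting edge to edge. These triangles are the *faces*, and $\mathcal V$ is their set of vertices. They are unrelated to any computational mesh. No convexity, connectedness or non-trapping condition is imposed.

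**The formulation.** For $d=3$, let $n$ be the outer normal. Fix a real vector field $Z\in C_c^\infty(\mathbb R^3)$ with $Z\cdot n\ge c>0$ on $\Gamma$. Such a field is obtained by patching the local graph directions. Put
$$Y(x)=Z(x)+\kappa\sum_{x_0\in\mathcal V}\frac{x-x_0}{|x-x_0|}.$$
Writing $\nabla^-$ for the trace of the gradient from inside $\Omega$, define
$$A=\partial_tV\quad(d=2),\qquad A=\partial_tV+\eta\,Y\cdot\nabla^-S\quad(d=3),$$
$$b(\varphi,\psi)=\int_0^T\!\!\int_\Gamma e^{-2\sigma t}\,(\partial_t^{-\varepsilon}A\varphi)\,\overline\psi\;dS\,dt .$$
Here $\partial_t^{-\varepsilon}$ is convolution with $t_+^{\varepsilon-1}$, normalised to have Laplace symbol $s^{-\varepsilon}$. The parameters $\kappa,\eta,\varepsilon$ are small and positive.

**The norm.** A *wedge* is the union of two distinct half-lines ($d=2$) or half-planes ($d=3$) with a common boundary, called its *edge*. The straight angle is allowed. For a function $\varphi$ on a wedge, $\varphi^\flat$ is the function on $\mathbb R^{d-1}$ obtained by unfolding the wedge isometrically.

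A *cutoff with wedge $W$* is a real, compactly supported function $\chi$ with these properties:

- it is smooth off $\mathcal V$, and smooth in polar coordinates up to $r=0$ at each vertex;
- $\Gamma\cap\operatorname{supp}\chi\subset W$;
- $\operatorname{supp}\chi$ contains at most one vertex, which then lies on the edge of $W$.

Fix finitely many cutoffs $\chi_j,\tilde\chi_j$ with wedges $W_j$ such that $\tilde\chi_j\chi_j=\chi_j$ and $\sum\chi_j^2=1$ on $\Gamma\setminus\mathcal V$. To construct them, take products of a radial bump and angular bumps of small support at each vertex, take ordinary small bumps elsewhere, and normalise.

Put $\theta_j=\chi_j^2$. For $s=\sigma+i\tau$ define
$$N_s(\varphi)^2=\sum_j\int_{\mathbb R^{d-1}}\mu(s,\xi)\,\big|\widehat{(\theta_j\varphi)^\flat}(\xi)\big|^2d\xi,\qquad \mu(s,\xi)=(d-2)+\frac{|s|}{\big|s^2+|\xi|^2\big|^{1/2}} .$$
Let $\mathcal D$ be the space of smooth functions compactly supported in the union of the open faces. Let $\mathcal D_T$ be its space-time analogue, with compact support in $0<t<T$. Define $X_T$ as the completion of $\mathcal D_T$ in the norm
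$$\|\varphi\|_X^2=\int_{\mathbb R}|s|^{-\varepsilon}N_s(\mathcal L\varphi(s))^2\,d\tau ,$$
where $\mathcal L$ is the Laplace transform.

**Theorem 1.** *Let $\Gamma$ be as above and let $\sigma>0$. If $d=3$, choose $\kappa>0$ sufficiently small, and then $\eta>0$ sufficiently small. There are $\varepsilon_0,c,C>0$ such that for all $0<\varepsilon\le\varepsilon_0$, all $0<T\le\infty$ and all $\varphi,\psi\in X_T$,*
$$|b(\varphi,\psi)|\le C\|\varphi\|_X\|\psi\|_X,\qquad \operatorname{Re}b(\varphi,\varphi)\ge c\,\varepsilon\,\|\varphi\|_X^2 .$$

Let $u^{\rm inc}$ be a smooth solution of the wave equation near $\Gamma$ (near $\overline\Omega$ if $d=3$). Assume that there it vanishes for $t\le0$ and has polynomially bounded derivatives. Let $\varphi$ be the causal solution of $V\varphi=u^{\rm inc}$, so that the scattered wave is $-S\varphi$. Put $g=\partial_tu^{\rm inc}$ if $d=2$, and $g=(\partial_t+\eta Y\cdot\nabla)u^{\rm inc}$ if $d=3$.

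**Corollary 2.** *The restriction of $\varphi$ to $(0,T)$ is the unique solution in $X_T$ of*
$$b(\varphi,\psi)=\int_0^T\!\!\int_\Gamma e^{-2\sigma t}(\partial_t^{-\varepsilon}g)\overline\psi\,dS\,dt\qquad\text{for all }\psi\in X_T.$$
*For every closed subspace $X_h\subset X_T$, the Galerkin solution $\varphi_h$ exists, is unique, and satisfies*
$$\|\varphi-\varphi_h\|_X\le \frac{C}{c\varepsilon}\inf_{\psi_h\in X_h}\|\varphi-\psi_h\|_X .$$
*For $T<\infty$, the space $X_T$ contains $H^{1/4}(0,T;L^2(\Gamma))$ and $L^2(0,T;H^{1/4}(\Gamma))$ continuously.*

In particular, $X_h$ may consist of discontinuous piecewise polynomials on any simplicial or prismatic space-time mesh. There is no CFL condition. Since $b$ is causal, such spaces give block triangular systems on meshes arranged in time slabs. Convergence rates are given in Section 7.

The weight $\mu$ has size $|s|^{1/2}$ on the light cone $|\tau|=|\xi|$. Thus $X_T$ is a wave-Sobolev space, of the kind used by Tataru [21] for boundary traces. A continuous and coercive form determines its norm up to equivalence, so this weight is forced by $b$.

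The second theorem shows that a restriction on the geometry is necessary. Write $S(s)$ and $V(s)$ for the Laplace symbols of $S$ and $V$.

**Theorem 3.** *Let $\Gamma$ be the unit circle or sphere, let $\sigma>0$ and $m\in\mathbb N$, and let $\partial_n$ be the normal derivative from one fixed side. For $\operatorname{Re}s=\sigma$ let*
$$E(s)=P_0(s)V(s)+P_1(s)\,\partial_nS(s),$$
*where $P_0(s),P_1(s)$ are differential operators on $\Gamma$ of order at most $m$, with smooth coefficients and arbitrary dependence on $s$. There do not exist norms $|\!|\!|\cdot|\!|\!|_s$ on $C^\infty(\Gamma)$ and a constant $C$ independent of $s$ such that*
$$|\langle E(s)\varphi,\psi\rangle|\le C|\!|\!|\varphi|\!|\!|_s|\!|\!|\psi|\!|\!|_s,\qquad \operatorname{Re}\langle E(s)\varphi,\varphi\rangle\ge|\!|\!|\varphi|\!|\!|_s^2 .$$

This covers all time convolutions, including fractional derivatives and the Hilbert transform on the line. It also covers the usual combined-field operators.

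**Scope.** We treat only the Dirichlet problem. The thresholds for $\eta$ and $\varepsilon$ are not explicit, because one step of the proof uses compactness.

**Method.** The energy identity places the numerical range of the symbol of $A$ in the right half-plane. We show that for $\tau>0$ it also avoids a fixed sector around the negative imaginary axis. The factor $s^{-\varepsilon}$ then rotates it strictly into the right half-plane.

For a wedge, the sector bound follows from a rigidity property of non-radiating sources (Section 3). Localising to wedges produces scale-invariant errors at the vertices. These are controlled by resolvent estimates on cones (Section 4) and by the radial terms in $Y$, which are Morawetz multipliers [13] (Section 5). The transversal field $Z$ is used as in [16, 6].

## 2. The frequency-domain statement

Fix $\sigma>0$ and let $s=\sigma+i\tau$. By complex conjugation we may assume $\tau\ge0$. Constants in $\lesssim$ and $\approx$ never depend on $s,\eta,\varepsilon$. Unmarked norms are $L^2$ norms, and pairings are antilinear in the second argument.

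Put $L=-\Delta+s^2$ on $\mathbb R^d$ and $R=L^{-1}$. For $F,F'\in H^{-1}(\mathbb R^d)$ and $w\in H^1(\mathbb R^d)$ set
$$G(F,F')=\langle RF,F'\rangle,\qquad G(F)=G(F,F),\qquad [F]^2=|s|\,|G(F)|,$$
$$\|w\|_s^2=\|\nabla w\|^2+|s|^2\|w\|^2 .$$
Since $G(F)=\|\nabla RF\|^2+\bar s^2\|RF\|^2$, we have
$$\operatorname{Re}(sG(F))=\sigma\|RF\|_s^2,\qquad \operatorname{Im}G(F)=-2\sigma\tau\|RF\|^2. \tag{2.1}$$
Using also $\|R^*F\|=\|RF\|$, we obtain
$$\|RF\|_s\lesssim[F],\qquad |s|\,|G(g,F)|\lesssim\|g\|\,[F]\quad(g\in L^2). \tag{2.2}$$

For densities $\varphi,\psi$ on $\Gamma$ we always write $f=\varphi\delta_\Gamma$, $f'=\psi\delta_\Gamma$ and $u=Rf=S(s)\varphi$. Put $B\varphi=Y\cdot\nabla^-u$ if $d=3$. If $d=2$, put $B=0$ and $\eta=1$. Then
$$\langle A(s)\varphi,\psi\rangle=sG(f,f')+\eta\langle B\varphi,\psi\rangle .$$
By Parseval's identity, Theorem 1 follows from the next statement.

**Proposition 4.** *With the parameters chosen as in Theorem 1, all $\varphi,\psi\in\mathcal D$ satisfy*
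$$|\langle A(s)\varphi,\psi\rangle|\lesssim N_s(\varphi)N_s(\psi),\qquad \operatorname{Re}\big(e^{-i\varepsilon\arg s}\langle A(s)\varphi,\varphi\rangle\big)\gtrsim\varepsilon N_s(\varphi)^2 .$$

For $\varphi\in\mathcal D$, the field $u$ is smooth near the edges and vertices and smooth up to each side of each face. It also decays exponentially. This justifies the integrations by parts below.

We use the standard fact that the Hilbert transform and the maximal function are bounded on $L^2$ with a Muckenhoupt $A_2$ weight [17, Ch. V].

## 3. The wedge

Let $H^{-1}_W$ denote the elements of $H^{-1}(\mathbb R^d)$ supported in a wedge $W$. By bi-Lipschitz flattening and the trace theorem, they are the distributions $F=\varphi\delta_W$ with $\varphi^\flat\in H^{-1/2}$, and
$$\|F\|_{H^{-1}}\approx\|\varphi^\flat\|_{H^{-1/2}}. \tag{3.1}$$

**Lemma 5.** *For each wedge $W$ there is $C_0\ge1$ with the following property. Put $\ell(\zeta)=\operatorname{Re}\zeta-C_0\operatorname{Im}\zeta$. For all $F=\varphi\delta_W$ and $F'$ in $H_W^{-1}$, and all $y\in\mathbb R^d$,*
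$$[F]^2\approx|s|\,\ell(G(F))\approx\int\frac{|s|\,|\widehat{\varphi^\flat}(\xi)|^2}{\big|s^2+|\xi|^2\big|^{1/2}}\,d\xi, \tag{3.2}$$
$$|s|\,|G(F(\cdot-y),F')|\lesssim[F][F']. \tag{3.3}$$

Since $\operatorname{Im}G(F)\le0$, the constant $C_0$ may be increased. One constant therefore serves for any finite set of wedges.

*Proof.* By density, assume that the densities $\varphi,\varphi'$ are smooth and compactly supported away from the edge. For $d=3$, the Fourier transform along the edge reduces the problem to the plane, with $s^2$ replaced by $z=s^2+\xi_3^2$.

In the plane, for $\operatorname{Im}z\ge0$ and $z\ne0$, put
$$G_z(F,F')=\frac1{(2\pi)^2}\int\frac{\hat F\,\overline{\hat F'}}{|\xi|^2+z}\,d\xi,\qquad |\varphi|_z^2=\int\frac{|\widehat{\varphi^\flat}(p)|^2}{|p^2+z|^{1/2}}\,dp .$$
For $z<0$ the first integral is the limit from above. It suffices to prove, uniformly in $z$ and $y$, that
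$$|\varphi|_z^2\lesssim\ell(G_z(F)),\qquad |G_z(F(\cdot-y),F')|\lesssim|\varphi|_z|\varphi'|_z. \tag{3.4}$$

If $W$ is the line $x_2=0$, then with $\rho=\sqrt{p^2+z}$,
$$G_z(F(\cdot-y),F')=\frac1{2\pi}\int\frac{e^{-ipy_1-\rho|y_2|}}{2\rho}\,\hat\varphi\,\overline{\hat\varphi'}\,dp .$$
Since $1/\rho$ lies in the closed fourth quadrant, (3.4) follows. For a general wedge, this computation gives $|\varphi|_z^2\approx\ell(G_z(F^\flat))$, where $F^\flat$ is the unfolded source.

The kernel of $(-\Delta+z)^{-1}$ is $O(1+\log^-(|z|^{1/2}|x-x'|))$. Hence the functions $z\mapsto G_z(\cdot,\cdot)$ considered here are holomorphic, continuous up to $\mathbb R\setminus\{0\}$, and $O(1+\log^-|z|)$. They are therefore the Poisson integrals of their boundary values.

Replace $|\varphi|_z^2$ by $\ell(G_z(F^\flat))$ in (3.4). Both inequalities then pass from real $z$ to complex $z$, the second by Cauchy–Schwarz. By dilation, only $z=\pm1$ remain. The case $z=1$ is (3.1).

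Now let $z=-1$. Let the rays have directions $e_j=(\cos\alpha_j,\sin\alpha_j)$, where $\alpha_1=0$ and $\alpha_2=\alpha\in(0,\pi)$. Put
$$a_j(p)=\int_0^\infty\varphi(te_j)e^{-ipt}dt,\qquad b_1=a_1-a_1(-i),\qquad b_2=a_2+a_1(-i).$$
The $b_j$ are bounded and holomorphic in the lower half-plane, and
$$b_1(-i)=0,\qquad \hat F(\xi)=b_1(\xi\cdot e_1)+b_2(\xi\cdot e_2),\qquad \widehat{\varphi^\flat}(p)=b_1(p)+b_2(-p).$$
Let $\omega(p)=|p^4-1|^{-1/2}$ and $\|b\|_\omega^2=\sum_j\int|b_j|^2\omega\,dp$. The weight $(1+p^2)\omega$ belongs to $A_2$.

*Step 1: an equivalent norm.* We claim that
$$|\varphi|_{-1}\approx\|b\|_\omega+\|F\|_{H^{-1}}. \tag{3.5}$$
For "$\lesssim$", split the integral at $|p|=2$ and use (3.1). For the converse, $b_1(p)/(p+i)$ and $b_2(-p)/(p+i)$ lie in the Hardy spaces $H^2$ of opposite half-planes. They are thus the two Riesz projections of $\widehat{\varphi^\flat}(p)/(p+i)$. The $A_2$ bound gives $\|b\|_\omega\lesssim|\varphi|_{-1}$, and (3.1) bounds the other term.

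Write $b_j=b_j^h+b_j^e$ with $b_j^h=1_{(-1,1)}b_j$. Split $F=F^h+F^e$ accordingly, into its hyperbolic and elliptic parts.

*Step 2: terms with a hyperbolic factor.* Let $\beta,\beta'$ be bounded and piecewise smooth, with jumps only at $\pm1$. Let $\beta$ be supported in $[-1,1]$, and let $j,k\in\{1,2\}$. We claim that
$$\Big|\lim_{z\to-1+i0}\int\frac{\beta(\xi\cdot e_j)\,\beta'(\xi\cdot e_k)\,e^{-i\xi\cdot y}}{|\xi|^2+z}\,d\xi\Big|\lesssim\|\beta\|_\omega\|\beta'\|_\omega. \tag{3.6}$$
For $j=k$ this follows from the formula for a line.

For $j\ne k$, use the coordinates $q=\xi\cdot e_j$ and $p=\xi\cdot e_k$, and absorb the exponential into $\beta$ and $\beta'$. Then
$$(|\xi|^2+z)\sin^2\alpha=(p-p_+)(p-p_-),\qquad p_\pm=q\cos\alpha\pm\sqrt{-z-q^2}\,\sin\alpha .$$
By partial fractions, the integral equals
$$\int_{-1}^1\beta(q)\,\frac{\mathcal C(p_+)-\mathcal C(p_-)}{2\sqrt{-z-q^2}}\,dq,\qquad \mathcal C(\zeta)=(\zeta-i)\int\frac{\beta'(p)\,dp}{(p-i)(p-\zeta)} .$$
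The function $\mathcal C$ has at most logarithmic singularities, located at $\pm1$. For $\operatorname{Re}z=-1$ we have $|(p_+\mp1)(p_-\mp1)|\ge(q\mp\cos\alpha)^2$, so dominated convergence applies.

With $q=\cos\theta$, the limit pairs $\beta(\cos\theta)$ in $L^2(0,\pi)$ with boundary values of $\mathcal C$ at $\cos(\theta\mp\alpha)$. By the $A_2$ bound, these boundary values have norm $\lesssim\|\beta'\|_\omega$ in $L^2((-1,1),(1-p^2)^{-1/2}dp)$. This proves (3.6).

*Step 3: the elliptic part.* Since $\hat F^e$ vanishes on the unit disc,
$$P:=G_{-1}(F^e)=\frac1{(2\pi)^2}\int_{|\xi|>1}\frac{|\hat F^e|^2}{|\xi|^2-1}\,d\xi\ge0 .$$
We have $\|F^h\|_{H^{-1}}\lesssim\|b^h\|_\omega$. Split the integral at $|\xi|=2$ and use $\int(p^2-1+t^2)^{-1}dt=\pi(p^2-1)^{-1/2}$. This gives
$$P\lesssim\|b\|_\omega^2+\|F\|_{H^{-1}}^2.$$
Together with Cauchy–Schwarz, (3.5) and (3.6), this proves the second inequality in (3.4).

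For a lower bound, note that $P\gtrsim\|F^e\|_{H^{-1}}^2$. On the strip $|\xi\cdot e_2|<1$ we have $\hat F^e=b_1^e(\xi\cdot e_1)$, and
$$\int_{-1}^1\frac{dq}{(q-p\cos\alpha)^2+(p^2-1)\sin^2\alpha}\gtrsim\omega(p)\qquad(|p|>1).$$
Hence $P\gtrsim\|b_1^e\|_\omega^2$, and likewise for $b_2^e$. With (3.5) and (3.6), this yields
$$\operatorname{Re}G_{-1}(F)\ge c|\varphi|_{-1}^2-C\|b^h\|_\omega^2. \tag{3.7}$$

*Step 4: the far field controls the hyperbolic part.* On the circle put $U_j(\theta)=b_j(\cos(\theta-\alpha_j))$ and $\Phi=U_1+U_2$. Then
$$\|b^h\|_\omega\approx\|U_1\|+\|U_2\|,\qquad \operatorname{Im}G_{-1}(F)=-\frac1{8\pi}\|\Phi\|^2 .$$
By (3.5) and (3.7), it remains to show that for every $\delta>0$,
$$\|b^h\|_\omega\le\delta\|b\|_\omega+C_\delta\|\Phi\|. \tag{3.8}$$
Suppose this fails. Then there is a sequence of densities with $\|b\|_\omega=1$, $\|b^h\|_\omega\ge\delta$ and $\|\Phi\|\to0$.

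Since $U_j$ is even about $\alpha_j$,
$$U_1(\theta+2\alpha)-U_1(\theta)=\Phi(\theta+2\alpha)-\Phi(-\theta)\longrightarrow0\quad\text{in }L^2. \tag{3.9}$$
Since $\omega\ge(1+p^2)^{-1}$, the Paley–Wiener theorem gives
$$b_j(p)=(p-i)\int_0^\infty h_j(t)e^{-ipt}dt,\qquad\|h_j\|\lesssim1. \tag{3.10}$$

Let $\Pi$ be the projection onto negative Fourier modes, and let $\chi\in C_c^\infty(0,\pi)$. For $m\ge1$, the phase $m\theta-t\cos\theta$ has derivative $\gtrsim m+t$ on $\operatorname{supp}\chi$. Integrating by parts in $\theta$ and using (3.10) gives
$$\int\chi U_1e^{im\theta}d\theta=O(m^{-2})$$
uniformly along the sequence. So $\Pi(\chi U_1)$ is precompact in $L^2$.

The commutator $[\Pi,\chi]$ is compact, so $\Pi U_1$ is precompact in $L^2_{\rm loc}(0,\pi)$. Similarly, $\Pi U_2$ is precompact in $L^2_{\rm loc}(\alpha,\alpha+\pi)$. Since $\Phi\to0$, the sequence $\Pi U_1$ is precompact in $L^2_{\rm loc}(0,\alpha+\pi)$. This interval is longer than $2\alpha$, so (3.9) gives precompactness on the whole circle. Since $U_1$ is even, $U_1$ itself is precompact.

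Pass to a subsequence along which $U_1\to U$ and $U_2\to-U$ in $L^2$, and the $h_j$ converge weakly. Then $U\ne0$ is even and $2\alpha$-periodic. The limit functions $b_j$ still satisfy (3.10) and $b_1(-i)=0$, and
$$U(\theta)=b_1(\cos\theta)=-b_2(\cos(\theta-\alpha)).$$

These two formulas extend $U$ holomorphically to the upper half-strips over $(0,\pi)$ and $(\alpha,\alpha+\pi)$, with boundary values taken locally in $L^2$. The extensions agree on the overlap. Because $\alpha+\pi>2\alpha$, their translates by $2\alpha\mathbb Z$ glue to a holomorphic function on the upper half-plane. This function is $2\pi$-periodic, since its boundary values are.

By (3.10), $|b_j(\zeta)|\lesssim|\zeta-i|\,|\operatorname{Im}\zeta|^{-1/2}$. Hence $U(\theta+it)=O(e^{t/2})$ uniformly as $t\to\infty$. Shifting the contour shows that all negative Fourier coefficients of $U$ vanish. Since $U$ is even, it is constant. Then $b_1$ is constant, and $b_1(-i)=0$ gives $U=0$. This contradiction proves (3.8). ∎

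## 4. Estimates at a vertex

In this section $d=3$ and $\tau\ge2\sigma$, unless stated otherwise. Let $r=|x|$ and $\Lambda=(\frac14-\Delta_{\mathbb S^2})^{1/2}$. For $0<a\le2$ define
$$K_a(w)=|s|^{1-a/2}\big\|r^{-(1+a)/2}\Lambda^{a/2}w\big\|,\qquad \|g\|_*=|s|^{1/4}\big\|r^{3/4}\Lambda^{-1/4}g\big\| .$$
The norms $K_{1/2}$ and $\|\cdot\|_*$ are dual for the pairing $|s|\langle\cdot,\cdot\rangle$. We record two properties.

**(K1)** If $w=0$ for $r<r_0$, then $K_a(w)\lesssim_{r_0}\|w\|_s$. This follows from $t^a\le1+t^2$ with $t=\Lambda/(|s|r)$.

**(K2)** Let $m$ be a Schwartz function and $m_s(x)=|s|^3m(|s|x)$. Then $K_{3/2}(m_s*w)\lesssim K_{3/2}(w)$.

To prove (K2), note that the convolution is dominated by the maximal function and that $r^{-5/2}\in A_2(\mathbb R^3)$. So the convolution is bounded on $L^2(r^{-5/2}dx)$. Every rotation field $J$ satisfies $J(m_s*w)=(Jm)_s*w+m_s*Jw$. Hence the convolution is also bounded on the domain of $\Lambda$ in that space, and we interpolate.

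**Lemma 6.** *Let $W$ be a wedge whose edge passes through $0$. If $F\in H^{-1}_W$, $rg\in L^2$ and $g_0\in L^2$, then*
$$|s|\,|G(g,F)|\lesssim\|g\|_*[F],\qquad K_{1/2}(RF)\lesssim[F],\qquad K_{1/2}(Rg_0)\lesssim\|g_0\| .$$

Here $g\in H^{-1}$ by Hardy's inequality. Resolvent bounds with an angular gain, such as (4.1) below, go back to [11, 20]; see also [4]. We include a proof.

*Proof. Step 1: a radial estimate.* Let $\nu\ge\frac12$ and $h\in C_c^\infty(0,\infty)$. Let $v\in H_0^1(0,\infty)$ solve
$$-v''+(\nu^2-\tfrac14)r^{-2}v+s^2v=h.$$
We claim that
$$|s|\,\|r^{-3/4}v\|\lesssim(|s|/\nu)^{1/2}\|r^{3/4}h\|. \tag{4.1}$$

Put $a=\nu/|s|$, and define $p$ by $p(0)=0$ and $p'=(r+a)^{-3/2}$. Then $p\approx a^{-1/2}\min(r/a,1)$ and $rp'\le p$. Multiply the equation by $2p\bar v'$ and take real parts. The boundary terms vanish, and we get
$$\int p'\big(|v'|^2+(\tau^2-\sigma^2)|v|^2\big)+(\nu^2-\tfrac14)\int\frac{p|v|^2}{r^3}\le2\int p|h||v'|+4\sigma\tau\|p\|_\infty\|v\|\|v'\| .$$
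The energy identity gives
$$2\sigma\tau\|v\|\|v'\|\le\sigma(\|v'\|^2+|s|^2\|v\|^2)\le|s|\int|h||v|.$$
By Hardy's inequality on $(0,a)$, the left side of the multiplier inequality controls
$$a^{-3/2}\nu^2\int_0^a r^{-2}|v|^2\ge|s|^2\int_0^ar^{-3/2}|v|^2.$$
Since $\tau^2-\sigma^2\gtrsim|s|^2$, it therefore controls
$$I=\int p'|v'|^2+|s|^2\int r^{-3/2}|v|^2.$$
Finally, $p\lesssim a^{-1/2}r^{3/4}(p')^{1/2}$, so the right side is $\lesssim a^{-1/2}\|r^{3/4}h\|I^{1/2}$. This proves (4.1).

*Step 2: free and Dirichlet resolvents.* Let $R_W$ be the inverse of $L$ on $\mathbb R^3\setminus W$ with Dirichlet conditions. This set is a cone, so variables separate. Let $\Lambda_W$ be the Dirichlet version of $\Lambda$ on $\mathbb S^2\setminus W$. As forms, $\Lambda_W^2\ge\Lambda^2$, so the Löwner–Heinz inequality gives $\Lambda_W^{-1/2}\le\Lambda^{-1/2}$.

Apply (4.1) in each eigenspace of $\Lambda$, and in each eigenspace of $\Lambda_W$. We obtain
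$$|s|\,|\langle Rg,g\rangle|+|s|\,|\langle R_Wg,g\rangle|\lesssim\|g\|_*^2. \tag{4.2}$$
For general $g$ with $rg\in L^2$, this follows by radial truncation and density.

*Step 3: the mixed estimate.* Put $F_g=g-LR_Wg$. Then $F_g\in H^{-1}_W$ and $RF_g=Rg-R_Wg$. Since $R_Wg$ vanishes on $W$,
$$G(g,F)=G(F_g,F)\qquad(F\in H_W^{-1}).$$
In particular,
$$G(F_g)=G(g,F_g)=\overline{\langle(R-R_W)g,g\rangle}+\langle(R-R^*)g,F_g\rangle .$$
The form $\operatorname{Im}G$ is semidefinite by (2.1). By Cauchy–Schwarz, the last term is at most $2|G(g)|^{1/2}|G(F_g)|^{1/2}$ in modulus. Thus (4.2) gives
$$[F_g]^2\lesssim\|g\|_*^2+\|g\|_*[F_g],$$
and so $[F_g]\lesssim\|g\|_*$. The first assertion now follows from (3.3).

The second follows by duality, because $G(F,g)=G(\bar g,\bar F)$ and $[\bar F]=[F]$. The third follows by duality from (2.2) and (4.2), which give $|s||G(g_0,g)|\lesssim\|g_0\|[g]\lesssim\|g_0\|\|g\|_*$. ∎

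We also need to separate the high spatial frequencies. Fix a radial $\zeta\in C_c^\infty(\mathbb R^3)$ equal to $1$ for $|\xi|\le2$, and put $\hat m=i\xi_k\zeta$. Then
$$\partial_ku=|s|\,m_s*u+H(D)f,\qquad H(\xi)=\frac{i\xi_k(1-\zeta(\xi/|s|))}{|\xi|^2+s^2}. \tag{4.3}$$

**Lemma 7.** *For all $\tau\ge0$, the one-sided traces of $H(D)f$ have $L^2(\Gamma)$ norm $\lesssim\|\varphi\|$.*

*Proof.* From a face to itself, the operator is a tangential Fourier multiplier. For a normal derivative, its symbol is $\pm\frac12$. For a tangential derivative, its symbol is bounded by $C|\xi'|\int|\xi|^{-2}d\xi_n\lesssim1$.

Uniformly in $s$, we have $|\partial^\gamma H|\lesssim|\xi|^{-1-|\gamma|}$. So the kernel of $H(D)$ is $O(|x-y|^{-2})$. Let $\varrho(x)$ be the distance from $x$ to the boundary of its face. If $x$ and $y$ lie in different faces, then $|x-y|\gtrsim\varrho(x)+\varrho(y)$. Moreover,
$$\int_{\text{face}}(|x-y|+\varrho(x))^{-2}\varrho(y)^{-1/2}dS_y\lesssim\varrho(x)^{-1/2}.$$
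To see this, bound $\varrho(y)^{-1/2}$ by a sum over the three sides and integrate first parallel to each side. Schur's test finishes the proof. ∎

## 5. The multiplier inequality

For $d=3$ and $\tau\ge2\sigma$, centre polar coordinates at a vertex $x_0$. Let $u_0$ be the spherical mean of $u$, and put
$$M_{x_0}=K_2(u-u_0)^2+K_{7/4}(u_0)^2.$$
For $\tau<2\sigma$ put $M_{x_0}=0$. Define
$$Q=\|u\|_s^2\quad(d=2),\qquad Q=\|u\|_s^2+\|\varphi\|^2+\sum_{x_0\in\mathcal V}M_{x_0}\quad(d=3).$$

**Lemma 8.** *Let $d=3$ and let $\kappa>0$ be sufficiently small. Then $\operatorname{Re}\langle B\varphi,\varphi\rangle\ge cQ-C\|u\|_s^2$ for all $\varphi\in\mathcal D$.*

*Proof.* Let $\{\nabla u\}$ be the mean of the two traces of the gradient, so that $\nabla^-u=\{\nabla u\}+\frac12\varphi n$. Let $X$ be either $Z$ or $(x-x_0)/|x-x_0|$. Integration by parts on both sides of $\Gamma$ gives the Rellich identity
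$$\begin{aligned}\operatorname{Re}\langle X\cdot\{\nabla u\},\varphi\rangle={}&\operatorname{Re}\int\sum_{j,k}\partial_jX_k\,\partial_ku\,\partial_j\bar u-\frac12\int\operatorname{div}X\,\big(|\nabla u|^2+\operatorname{Re}(s^2)|u|^2\big)\\&+2\sigma\tau\operatorname{Im}\int(X\cdot\nabla u)\bar u .\end{aligned}\tag{5.1}$$
For $X=Z$ this gives
$$\operatorname{Re}\langle Z\cdot\nabla^-u,\varphi\rangle\ge c\|\varphi\|^2-C\|u\|_s^2 .$$
It therefore suffices to prove, for each vertex $x_0=0$, that
$$\operatorname{Re}\langle\{\partial_ru\},\varphi\rangle\ge cM_0-C(\|\varphi\|^2+\|u\|_s^2). \tag{5.2}$$

For $\tau<2\sigma$, the first term in (4.3) is the convolution of $f$ with a uniformly bounded kernel. Lemma 7 then gives
$$\|\nabla^-u\|_{L^2(\Gamma)}\lesssim\|\varphi\|\qquad(\tau<2\sigma), \tag{5.3}$$
which implies (5.2). From now on let $\tau\ge2\sigma$.

Put $D=\int r^{-1}(|\nabla u|^2-|\partial_ru|^2)\,dx$. Then $D\approx K_2(u-u_0)^2$. Testing $Lu=f$ with $u/r$ gives
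$$\operatorname{Re}\langle u/r,\varphi\rangle=\int r^{-1}\big(|\nabla u|^2+\operatorname{Re}(s^2)|u|^2\big)+2\pi|u(0)|^2.$$
Combining this with (5.1) for $X=x/r$, we get
$$\operatorname{Re}\langle\{\partial_ru\},\varphi\rangle=D+2\pi|u(0)|^2-\operatorname{Re}\langle u/r,\varphi\rangle+O(\|u\|_s^2). \tag{5.4}$$

Near $0$, the surface $\Gamma$ is a cone over finitely many arcs. Apply the trace theorem on each sphere near $0$, and the ordinary trace theorem away from $0$. This gives
$$\|(u-u_0)/r\|_{L^2(\Gamma)}^2\lesssim D+\|u\|_s^2. \tag{5.5}$$

It remains to treat the radial part. The function $v=ru_0$ solves $-v''+s^2v=h$, where
$$4\pi\int_0^\infty h(r)a(r)\,r\,dr=\int_\Gamma\varphi(x)a(|x|)\,dS$$
for all test functions $a$. On any plane, the image of area measure under $x\mapsto|x|$ is at most $2\pi r\,dr$. Therefore $\int r|h|^2dr\lesssim\|\varphi\|^2$. Also $h$ is supported in $(0,r_1)$, where $r_1=\operatorname{diam}\Gamma+1/\sigma$.

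For $t\ge0$, the equation for $v$ gives
$$\operatorname{Re}\int_t^\infty v'\bar h\,dr=\tfrac12|v'(t)|^2+\tfrac12(\tau^2-\sigma^2)|v(t)|^2+O(\|u\|_s^2). \tag{5.6}$$
Take $t=0$ and use $v'(0)=u(0)$. We obtain
$$2\pi|u(0)|^2-\operatorname{Re}\langle u_0/r,\varphi\rangle=4\pi\operatorname{Re}\int_0^\infty(v'-v/r)\bar h\,dr+O(\|u\|_s^2). \tag{5.7}$$

Put
$$\lambda=1/|s|,\qquad \beta^2=|v'(\lambda)|^2+|s|^2|v(\lambda)|^2,\qquad \gamma=\beta+\|\varphi\|.$$
Variation of constants, starting at $\lambda$, gives for $0<r\le r_1$
$$|v'(r)|+|s||v(r)|\lesssim\beta+\Big|\int_\lambda^r|h|\Big|\lesssim\gamma\,(1+|\log(r/\lambda)|).$$
Since $v(0)=0$, it follows that
$$|u_0(r)|\lesssim\gamma\min(1,\lambda/r)\,(1+|\log(r/\lambda)|)\qquad(r\le r_1).$$
This bound gives
$$K_{7/4}(u_0)\lesssim\gamma+\|u\|_s,\qquad \Big|\int_\lambda^\infty(v/r)\bar h\,dr\Big|\lesssim\gamma\|\varphi\|. \tag{5.8}$$

On $(0,\lambda)$ we have $|s^2v|\lesssim\gamma/\lambda$ and
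$$v'(r)-v(r)/r=r^{-1}\int_0^rt\,(s^2v-h)\,dt.$$
By Hardy's inequality, this function has norm $\lesssim\gamma$ in $L^2((0,\lambda),dr/r)$. So the interval $(0,\lambda)$ contributes $O(\gamma\|\varphi\|)$ to (5.7).

Now use (5.6) with $t=\lambda$. Together with (5.4), (5.5), (5.7) and (5.8), it gives
$$\operatorname{Re}\langle\{\partial_ru\},\varphi\rangle\ge D+c\beta^2-C\|\varphi\|\big(D^{1/2}+\gamma+\|u\|_s\big)-C\|u\|_s^2 .$$
Young's inequality and (5.8) give (5.2). ∎

Fix such a $\kappa$. Later constants may depend on it. By (2.1) and Lemma 8, for all small $\eta$,
$$\operatorname{Re}\langle A(s)\varphi,\varphi\rangle\ge c\,\eta\,Q. \tag{5.9}$$
For $d=2$, this inequality is (2.1).

## 6. Proof of Proposition 4

Write $N=N_s$. By (3.2),
$$N(\varphi)^2\approx\sum_j[\theta_jf]^2+(d-2)\|\varphi\|^2 .$$
In Steps 1–5 assume $\tau\ge2\sigma$ if $d=3$. With each $K_{3/2}$ centred at the corresponding vertex, put
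$$\mathcal K(w)=\|w\|_s+\sum_{x_0\in\mathcal V}K_{3/2}(w),\qquad \tilde N(\varphi)=[f]+\mathcal K(u)+(d-2)\|\varphi\| .$$
For $\varphi\in\mathcal D$, both $\tilde N(\varphi)$ and $Q$ are finite, because $u$ is smooth near the vertices.

*Step 1: commutators.* Let $\chi$ be a cutoff with wedge $W$. We claim that for $w\in H^1$ and $F\in H_W^{-1}$,
$$|s|\,\big|\langle\chi w,F\rangle-G(\chi Lw,F)\big|\lesssim\mathcal K(w)[F]. \tag{6.1}$$
We have $L(\chi w)=\chi Lw-[\Delta,\chi]w$. This also holds across a vertex, since all terms lie in $H^{-1}$ by Hardy's inequality. So we must estimate $|s|G([\Delta,\chi]w,F)$.

In a small ball around the vertex in $\operatorname{supp}\chi$, if there is one,
$$[\Delta,\chi]w=r^{-2}\big(2\nabla_{\mathbb S^2}\chi\cdot\nabla_{\mathbb S^2}w+(r^2\Delta\chi)w\big)+2\,\partial_r\chi\,\partial_rw .$$
The expression in brackets is a first-order operator on the sphere with uniformly smooth coefficients. It maps $H^{3/4}(\mathbb S^2)$ to $H^{-1/4}(\mathbb S^2)$. So the first term, restricted to the ball, has $\|\cdot\|_*\lesssim K_{3/2}(w)$. The rest of the commutator has $L^2$ norm $\lesssim\|w\|_s$. Lemma 6 and (2.2) give (6.1).

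*Step 2: localisation.* Apply (6.1) with $w=u$, $\chi=\chi_j$ and $F=\chi_jf$, and sum over $j$:
$$|s|\,\Big|G(f)-\sum_jG(\chi_jf)\Big|\lesssim\mathcal K(u)\sum_j[\chi_jf].$$
This first shows that $[f]^2\lesssim\sum_j[\chi_jf]^2+\mathcal K(u)^2$. Next apply $\ell$, and use (3.2) together with $|s||\operatorname{Im}G(f)|\lesssim\|u\|_s^2$. We obtain
$$c\Big([f]^2+\sum_j[\chi_jf]^2\Big)\le|s|\operatorname{Re}G(f)+C\mathcal K(u)^2. \tag{6.2}$$

The argument applies to any finite family of cutoffs whose squares sum to $1$ on $\Gamma\setminus\mathcal V$. Any cutoff $\chi$, scaled so that $|\chi|\le\frac12$, belongs to such a family, namely $\{\chi\}\cup\{(1-\chi^2)^{1/2}\chi_j\}$. Hence
$$[\chi f]\lesssim_\chi\tilde N(\varphi)\quad\text{for every cutoff }\chi. \tag{6.3}$$
In particular $N\lesssim\tilde N$.

*Step 3: continuity of $V$.* We have $G(f,f')=\sum_j\langle\tilde\chi_ju,\theta_jf'\rangle$. By (6.1), (3.3) and (6.3),
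$$|s|\,|G(f,f')|\lesssim\tilde N(\varphi)N(\psi). \tag{6.4}$$

*Step 4: continuity of $B$ for $d=3$.* We claim that
$$|\langle B\varphi,\psi\rangle|\lesssim\tilde N(\varphi)\tilde N(\psi). \tag{6.5}$$
By (4.3) and Lemma 7, it suffices to bound $|s|\langle\tilde\chi_jw,F\rangle$, where $w=m_s*u$ and $F=\theta_jY_kf'$.

The function $\theta_jY_k$ is a cutoff, so $[F]\lesssim\tilde N(\psi)$. By (K2), $\mathcal K(w)\lesssim\mathcal K(u)$. In view of (6.1), it remains to bound $|s|G(\tilde\chi_jLw,F)$. Write
$$\tilde\chi_jLw=m_s*(\tilde\chi_jf)+e,\qquad e(x)=\int_\Gamma m_s(x-y)\big(\tilde\chi_j(x)-\tilde\chi_j(y)\big)\varphi(y)\,dS_y .$$
The first term is a superposition of translates of $\tilde\chi_jf$. By (3.3), its contribution is $\lesssim\|m\|_{L^1}[\tilde\chi_jf][F]$.

To estimate $e$, put the origin at the vertex in $\operatorname{supp}\tilde\chi_j$, or anywhere on the edge of $W_j$ if there is none. Since $|\nabla\tilde\chi_j|\lesssim1/r$,
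$$|\tilde\chi_j(x)-\tilde\chi_j(y)|\lesssim\min\Big(1,\frac{|x-y|}{|x|}\Big)\lesssim\frac{1+|s||x-y|}{1+|s||x|}.$$
The kernel $|m_s(x-y)|(1+|s||x-y|)$ has integral $O(1)$ over $x\in\mathbb R^3$ and $O(|s|)$ over $y\in\Gamma$. Schur's test gives $\|(1+|s|r)e\|\lesssim|s|^{1/2}\|\varphi\|$. Hence
$$\|e\|_*\lesssim|s|^{1/4}\|r^{3/4}e\|\lesssim\|\varphi\|,$$
and Lemma 6 completes the proof of (6.5).

*Step 5: absorbing the vertex terms.* Since $u=\sum_jR(\theta_jf)$, (2.2) gives $\|u\|_s\lesssim N(\varphi)$. We claim that, at each vertex $x_0$,
$$K_{1/2}(u)\lesssim N(\varphi). \tag{6.6}$$
Put $w=R(\theta_jf)$. If $x_0\in\operatorname{supp}\theta_j$, Lemma 6 gives $K_{1/2}(w)\lesssim[\theta_jf]$.

Otherwise choose $\zeta_0\in C_c^\infty$ equal to $1$ near $x_0$ and supported away from $\operatorname{supp}\theta_j$. Then $\zeta_0w=-R[\Delta,\zeta_0]w$. Lemma 6 and (K1) give $K_{1/2}(w)\lesssim\|w\|_s\lesssim[\theta_jf]$. This proves (6.6).

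In spherical harmonics,
$$K_a(u)^2=\sum_{l,m}\int_0^\infty|s|^2r\,t^a|u_{lm}(r)|^2dr,\qquad t=\frac{l+1/2}{|s|r}.$$
For $a>\frac32$ and $\delta>0$ we have both
$$t^{3/2}\le\delta t^{1/2}+C_\delta t^a\qquad\text{and}\qquad t^{3/2}\le\delta t^a+C_\delta t^{1/2}.$$
Use $a=\frac74$ for $l=0$ and $a=2$ for $l\ge1$. With (6.6), this gives
$$\mathcal K(u)^2\le\delta N(\varphi)^2+C_\delta Q,\qquad \mathcal K(u)^2\le\delta Q+C_\delta N(\varphi)^2. \tag{6.7}$$
For $d=2$ both inequalities are immediate.

By Lemma 8 and (6.5), $Q\lesssim\tilde N(\varphi)^2$; for $d=2$ this holds by definition. By (6.4), $[f]^2\lesssim\tilde N(\varphi)N(\varphi)$. The second inequality in (6.7) now gives
$$\tilde N^2\le C\tilde NN+C\delta\tilde N^2+C_\delta N^2.$$
Taking $\delta$ small and using (6.3), we conclude that $\tilde N\approx N$. Hence
$$|s||G(f,f')|+|\langle B\varphi,\psi\rangle|\lesssim N(\varphi)N(\psi). \tag{6.8}$$
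Moreover, (6.2) and the first inequality in (6.7) give
$$|s|\operatorname{Re}G(f)\ge cN(\varphi)^2-CQ. \tag{6.9}$$

*Step 6: conclusion.* First let $\tau<2\sigma$. If $d=3$, then $N(\varphi)\approx\|\varphi\|$, and (6.8) follows from (5.3) and the trace theorem. If $d=2$, then $N(\varphi)\approx\tilde N(\varphi)\lesssim\|u\|_s$. In both dimensions (6.8) holds and $N(\varphi)^2\lesssim Q$.

Thus (6.8) holds for all $\tau\ge0$, which proves the continuity assertion.

We next claim that, for small $\eta$,
$$\operatorname{Im}\langle A(s)\varphi,\varphi\rangle\ge cN(\varphi)^2-CQ. \tag{6.10}$$
For $\tau<2\sigma$ this follows from continuity and $N(\varphi)^2\lesssim Q$. For $\tau\ge2\sigma$, write
$$\operatorname{Im}(sG(f))=\tau\operatorname{Re}G(f)+\sigma\operatorname{Im}G(f).$$
By (6.9) and (2.1), this is at least $cN(\varphi)^2-CQ$. For $d=3$, the term $\eta\langle B\varphi,\varphi\rangle$ is absorbed by (6.8) when $\eta$ is small. This proves (6.10).

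Let $\vartheta=\arg s\in[0,\pi/2)$ and $\varepsilon\le\frac12$. By (5.9) and (6.10),
$$\operatorname{Re}\big(e^{-i\varepsilon\vartheta}\langle A(s)\varphi,\varphi\rangle\big)\ge(c\eta-C\varepsilon)Q+c\sin(\varepsilon\vartheta)N(\varphi)^2 .$$
Choose $\varepsilon_0$ to be a small multiple of $\eta$. If $\tau\ge2\sigma$, then $\vartheta\ge1$. Otherwise $Q\gtrsim N(\varphi)^2$. In both cases the right side is $\gtrsim\varepsilon N(\varphi)^2$. This proves Proposition 4 and Theorem 1. ∎

## 7. Proof of Corollary 2, and convergence rates

*Embeddings.* Factoring $s^2+|\xi|^2=(s+i|\xi|)(s-i|\xi|)$ gives $\big|s^2+|\xi|^2\big|\ge\sigma\max(|s|,|\xi|)$. Also $\mu\lesssim1$ when $|s|\ge2|\xi|$. Therefore
$$\mu(s,\xi)\lesssim1+\min(|s|,|\xi|)^{1/2}.$$
Below order $\frac12$, extension by zero is bounded on Sobolev spaces and compactly supported smooth functions are dense. Multiplication by $\theta_j$ is bounded on $H^{1/4}(\Gamma)$ by Hardy's inequality. The two embeddings follow.

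*Infinite time.* By [2], $\varphi$ is causal, and $e^{-\sigma t}\varphi\delta_\Gamma\in H^k(\mathbb R;H^{-1})$ for every $k$. For $d=2$ we have $N_s(\psi)\lesssim|s|^{3/4}\|\psi\delta_\Gamma\|_{H^{-1}}$. Hence $\varphi\in X_\infty$, and clearly $A\varphi=g$.

For $d=3$ we use two classical facts about Lipschitz boundaries [22, 7]. For fixed $s$, the map $V(s):L^2(\Gamma)\to H^1(\Gamma)$ is an isomorphism, and the nontangential trace $\nabla^-S(s)$ is bounded on $L^2(\Gamma)$. Thus $\mathcal L\varphi(s)\in L^2(\Gamma)$, and Proposition 4 extends to $L^2(\Gamma)$ by density.

Uniqueness for the interior Dirichlet problem gives $S\varphi=u^{\rm inc}$ in $\Omega$. Hence $A\varphi=g$. Proposition 4 now gives $\varepsilon\|\mathcal L\varphi(s)\|\lesssim\|\mathcal Lg(s)\|$. So $e^{-\sigma t}\varphi\in H^k(\mathbb R;L^2(\Gamma))$ for every $k$, and $\varphi\in X_\infty$.

*Finite time.* Let $\phi\in\mathcal D_\infty$. Then $1_{t<T}\phi\in X_T$. The remainder $1_{t>T}\phi$ is an $H^{1/4}(\mathbb R;L^2(\Gamma))$ limit of smooth functions supported in $t>T$. By causality,
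$$b(\phi,\psi)=b(1_{t<T}\phi,\psi)\qquad(\psi\in X_T).$$
Taking $\psi=1_{t<T}\phi$ and using Theorem 1 shows that restriction is bounded from $X_\infty$ to $X_T$. The identity therefore extends to all $\phi\in X_\infty$. Thus the restriction of $\varphi$ solves the stated equation. The lemmas of Lax–Milgram and Céa give the remaining assertions. ∎

**Rates.** Let $T<\infty$ and fix $\varepsilon$. Use discontinuous piecewise polynomials of degree $p$ on meshes that respect the faces, and measure spatial regularity face by face. On a quasi-uniform simplicial mesh of $\Sigma$ of size $h$, the first embedding and standard approximation theory give
$$\|\varphi-\varphi_h\|_X\le C h^{r-1/4}\|\varphi\|_{H^r(\Sigma)},\qquad\tfrac14\le r\le p+1 .$$
On a tensor product of quasi-uniform meshes, let $\Pi_t,\Pi_x$ be the $L^2$ projections and write
$$I-\Pi_t\Pi_x=(I-\Pi_x)+(I-\Pi_t)\Pi_x.$$
Use one embedding for each term, together with the $H^{1/4}$ stability of $\Pi_x$. For $0\le r,r'\le p+1$ this gives
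$$\|\varphi-\varphi_h\|_X\le C\big(h^{r}\|\varphi\|_{H^{1/4}(0,T;H^r(\Gamma))}+\Delta t^{\,r'}\|\varphi\|_{H^{r'}(0,T;H^{1/4}(\Gamma))}\big),$$
with no relation required between $h$ and $\Delta t$.

## 8. Proof of Theorem 3

Suppose such norms exist. For $\varphi\ne0$, the number $\langle E(s)\varphi,\varphi\rangle$ has positive real part and lies in the closed convex sector
$$\mathcal S=\{\zeta\in\mathbb C:|\zeta|\le C\operatorname{Re}\zeta\}.$$
Both properties survive averaging over the orthogonal group, which commutes with $V(s)$ and $\partial_nS(s)$. We may therefore assume that $P_0(s)$ and $P_1(s)$ are polynomials in $\Delta_\Gamma$, not both zero.

On spherical harmonics of degree $l$, put $\nu=l+d/2-1$ and $y=1-\nu^2/\tau^2$. There $P_0(s)$ and $P_1(s)$ act as $\tau p_0(y)$ and $p_1(y)$, where $p_0,p_1$ are polynomials of degree at most $m$ depending on $s$. After dividing $E(s)$ by a positive number, their largest coefficient has modulus $1$. Choose $\tau_j\to\infty$ along which both polynomials converge, and call the limits $p_0,p_1$ again. They are not both zero.

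In terms of modified Bessel functions, the eigenvalue of $V(s)$ is $I_\nu(s)K_\nu(s)$. The eigenvalue of the interior normal derivative is $(sI_\nu'(s)-(d/2-1)I_\nu(s))K_\nu(s)$, and the exterior one is smaller by $1$.

We use Debye's expansions, which hold for the complex argument $-is=\tau-i\sigma$ [14, Ch. 11; 15, §§10.19–10.20]. For $y$ in compact subsets of $(0,1)$, they give the eigenvalues
$$\tau V(s):\ \frac{1+z}{2i\sqrt y}+o(1),\qquad \partial_nS(s):\ \frac{\pm1-z}{2}+o(1).$$
The sign is $+$ for the interior side, and
$$z=e^{-2\sigma\sqrt y-2i\Theta},\qquad \Theta=\sqrt{\tau^2-\nu^2}-\nu\arccos(\nu/\tau)-\pi/4 .$$

Fix $y\in(0,1)$ with $\arcsin\sqrt y\notin\pi\mathbb Q$. Choose degrees $l_j$ with $1-\nu_j^2/\tau_j^2\to y$, and pass to a subsequence along which $z$ converges. Replacing $l_j$ by $l_j+k$ multiplies the limit by $e^{2ik\arcsin\sqrt y}$. These factors are dense in the unit circle. Since $\mathcal S$ is closed,
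$$\frac{p_0(y)}{i\sqrt y}(1+z)+p_1(y)(\pm1-z)\in\mathcal S\qquad\text{whenever }|z|=e^{-2\sigma\sqrt y}.$$

As $y\to0$, the first coefficient is zero or has half-integer order, and the second is zero or has integer order. So one of them dominates. Divide by its modulus and let $y\to0$ through admissible values. It follows that $\mathcal S$ contains a circle passing through the origin. This is impossible for a sector of opening less than $\pi$. ∎
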